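\documentclass[12pt]{amsart}

\usepackage{amsthm}
\usepackage{amsmath, amssymb}
\swapnumbers

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}

\newcommand{\mO}{\mathcal{O}}
\newcommand{\mH}{\mathcal{H}}

\begin{document}

\title[Distance bounds for one-sided splittings]{Distance bounds for one-sided Heegaard splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, with a corrected constant, of Johnson's theorem bounding the distance of a one-sided Heegaard surface $O$ in terms of any two-sided incompressible surface or alternate one-sided Heegaard surface $T$. The proof uses only boundary compressions and classical results of Casson--Gordon and Waldhausen. The bound $1-\chi(T)$ holds when $T$ is two-sided or homologous to $O$ mod $2$. In the remaining case we show that it is false, that $2(1-\chi(T))$ holds instead, and that the factor $2$ cannot be lowered.
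\end{abstract}

\maketitle

Throughout, $M$ denotes a closed, connected, orientable 3-manifold. Following Rubinstein~\cite{Ru}, a closed, connected, one-sided surface $O \subset M$ is called a \textit{one-sided Heegaard surface} if removing the interior of a regular neighborhood $U$ of $O$ leaves a handlebody $H$. A \textit{stabilization} of $O$ is a surface obtained, up to isotopy, by adding zero or more small unknotted tubes to $O$.

Johnson~\cite{J} adapted Hempel's distance~\cite{hempel} to this setting. His \textit{distance} $d(O)$ is measured in the curve complex of $\Sigma = \partial U$, between the meridians of $H$ and the loops that cover simple loops in $O$. The main theorem of~\cite{J} is a one-sided version of the distance bounds of Hartshorn~\cite{hartshorn} and Scharlemann--Tomova~\cite{st:dist}. We prove it in the following form, where brackets denote classes in $H_2(M;\mathbb{Z}_2)$:

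\begin{Thm}
\label{mainthm}
Let $O \subset M$ be a one-sided Heegaard surface. Let $T$ be a closed, connected, two-sided incompressible surface, or a one-sided Heegaard surface that is not a stabilization of $O$.
\begin{enumerate}
\item If $T$ is two-sided or $[T] = [O]$ then $d(O) \leq 1-\chi(T)$.
\item In every case, $d(O) \leq 2(1-\chi(T))$.
\end{enumerate}
\end{Thm}

This differs from the statement in~\cite{J} in two ways. First, the inequality is printed there as $d(O) \leq \chi(T)$. That is a misprint for $d(O) \leq 1-\chi(T)$, the bound in \cite[Lemma~11]{J} on which the proof rests. Second, the bound $1-\chi(T)$ is claimed there for all $T$. We do not prove this for one-sided $T$ with $[T] \neq [O]$, because it is false:

\begin{Thm}
\label{examplethm}
There is a constant $C$ such that for every $n \geq 1$, some $M$ contains one-sided Heegaard surfaces $O$ and $T$ with
$$[T] \neq [O], \qquad \chi(T) = -n-C, \qquad d(O) \geq 2n-2.$$
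\end{Thm}

Stabilizing preserves the homology class, so these $T$ are not stabilizations of $O$. They violate the bound $1-\chi(T)$ when $n > C+3$, and they show that part (2) of Theorem~\ref{mainthm} is sharp up to an additive constant. The discrepancy comes from \cite[Lemma~7]{J}, where a neighborhood of each singular level of a surface in $\Sigma \times [0,1]$ is made horizontal. This cannot be done when the neighborhood is non-orientable.

The proof in~\cite{J} uses flat and tight surfaces for the distance estimate. It then uses thin position in a complex of surfaces to rearrange an arbitrary nested sequence of compressions of $T$. Neither is needed here. We are free to choose the compressions, and we choose them so that they never become nested:

\begin{Lem}
\label{mainlem}
If $M$ is irreducible then every one-sided Heegaard surface $T$ is isotopic to the result of attaching tubes, along disjoint arcs, to an incompressible surface $S$. Each component $F$ of $S$ satisfies $\chi(F) \geq \chi(T)$.
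\end{Lem}

If $S$ is isotopic to $O$ then Waldhausen's Theorem unknots the tubes. If not, counting boundary compressions of $S \cap H$ bounds $d(O)$.

Both steps have two-sided models. Lemma~\ref{mainlem} adapts Casson and Gordon's argument on weakly reducible splittings~\cite{cg} (see also \cite[Theorem~3.11]{survey}), and we slide tubes as in Lackenby's treatment of amalgamation \cite[Proposition~3.1]{lackenby}. The count follows Hartshorn~\cite{hartshorn} and Scharlemann \cite[Proposition~2.5]{prox}. The examples combine the non-orientable saddles of Bredon--Wood~\cite{bw} with the method of extending geodesics used by Ido--Jang--Kobayashi~\cite{ijk} and by Johnson~\cite{J2}, who builds two-sided surfaces along such geodesics.

Section~\ref{distsect} fixes the definitions and puts surfaces in position with respect to $O$. The distance estimate is proved in Section~\ref{bdrysect}, and Lemma~\ref{mainlem} and Theorem~\ref{mainthm} in Section~\ref{tubesect}. Section~\ref{saddlesect} constructs the examples and is not used in the proof of Theorem~\ref{mainthm}.

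\section{Distance}
\label{distsect}

The neighborhood $U$ is an interval bundle over $O$, and the bundle projection restricts to a double cover $\Sigma \rightarrow O$. In the curve complex of $\Sigma$, let $\mO$ be the set of essential loops that are components of preimages of simple loops in $O$. Let $\mH$ be the set of \textit{meridians}, the essential loops that bound disks in $H$. Then $d(O) = d(\mO,\mH)$. If $\Sigma$ is a torus we use the Farey graph. If $\Sigma$ is a sphere then $d(O)$ is undefined, so we assume that $O$ is not a projective plane. (For that case, see~\cite{br}.)

Incompressibility is always meant geometrically. A \textit{compressing disk} for a surface $S$, possibly disconnected or one-sided, is an embedded disk $D$ such that $D \cap S = \partial D$ and $\partial D$ bounds no disk in $S$. We call $S$ \textit{incompressible} if it has no compressing disks and no sphere components. An incompressible surface in a ball is a union of disks. It follows that if $M$ is irreducible, $S \subset M$ is closed and incompressible, and $D$ is a disk with $D \cap S = \partial D$, then replacing the disk of $S$ bounded by $\partial D$ with $D$ does not change the isotopy class of $S$. We call this a \textit{disk swap}.

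\begin{Lem}
\label{positionlem}
If $d(O) > 0$ then every closed surface $S \subset M$ can be isotoped so that $S \cap U$ is a union of fibers and no loop of $S \cap O$ bounds a disk in $S$. In particular, $M$ is irreducible.
\end{Lem}

\begin{proof}
Make $S$ transverse to $O$ with as few loops of intersection as possible, and take $U$ thin enough that $S \cap U$ is a union of fibers. If a loop of $S \cap O$ bounds a disk in $S$, let $D$ be an innermost such disk. Since $\mO \cap \mH$ is empty, the boundary of the disk $D \cap H$ is trivial in $\Sigma$. So $\partial D$ bounds a disk $D' \subset O$, and because $H$ is irreducible, $D \cup D'$ bounds a ball whose interior misses $O$. Pushing this ball through $O$ reduces the number of loops, a contradiction. In particular, every sphere can be isotoped into $H$, where it bounds a ball.
\end{proof}

A \textit{spine} of $H$ is a graph whose complement in $H$ is a collar $\Sigma \times [0,1)$.

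\begin{Lem}
\label{bundlelem}
If $M$ is irreducible then every non-empty, closed, incompressible surface $S \subset M$ that misses a spine of $H$ is isotopic to $O$.
\end{Lem}

\begin{proof}
We can isotope $S$ into the interior of $U$. A triangulation of $O$ divides $U$ into prisms, which meet along vertical squares and vertical edges. Among the surfaces in the interior of $U$ that are isotopic in $M$ to $S$, choose one that has the fewest points on the vertical edges, and then the fewest loops in the squares.

There are no loops in the squares, since a disk swap would remove an innermost one. No arc in a square has both ends on the same vertical edge, since an outermost such arc could be pushed across that edge. Thus each loop of $S$ in the boundary of a prism runs once around the prism, meeting each vertical edge once. The part of $S$ in a prism is incompressible there, since otherwise a disk swap would remove points from the edges. So it is a union of disks, and $S$ can be straightened to be transverse to the fibers of $U$.

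If $S$ meets each fiber in two or more points then the outermost two points of the fibers form a component parallel to $\Sigma$, which compresses into $H$. So $S$ meets each fiber once, and is isotopic to $O$.
\end{proof}

\section{Boundary compressions}
\label{bdrysect}

\begin{Lem}
\label{countlem}
Let $P \subset H$ be a properly embedded incompressible surface that meets every spine. Let $k=1$ if $P$ is two-sided and $k=2$ otherwise. Then some component $P_0$ of $P$ has an essential boundary loop $c$ with $d(c,\mH) \leq k(1-\chi(P_0))$.
\end{Lem}

\begin{proof}
We recall three standard properties of an incompressible surface $Q \subset H$, with proofs that allow $Q$ to be one-sided.

(i) \textit{The boundary loops of non-disk components are essential in $\Sigma$.} Otherwise an innermost trivial such loop bounds a disk in $\Sigma$ that meets only disk components of $Q$. Pushing this disk into $H$, past those components, gives a compressing disk.

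(ii) \textit{If $Q$ is not a union of disks then it can be boundary compressed along an essential arc.} Choose disks that cut $H$ into balls and meet $Q$ minimally. They must meet $Q$, since $Q$ is not a union of disks. A loop of intersection, or an arc that is inessential in $Q$, could be removed by surgering them along an innermost or outermost disk of $Q$. So an outermost arc in these disks cuts off a boundary compressing disk.

(iii) \textit{The resulting surface $Q'$ is incompressible, and if $Q'$ misses a spine then so does $Q$.} Indeed, up to isotopy $Q$ is recovered from $Q'$ by attaching a band in an arbitrarily thin collar of $\Sigma$, and essential loops of $Q'$ remain essential in $Q$.

A boundary compression replaces one component with one or two components of larger Euler characteristic. So finitely many boundary compressions turn $P$ into a union of disks. By (iii) this union meets every spine, so one of the disks is essential. Tracing this disk backwards gives connected surfaces $P_0,\dots,P_r$, where $P_0$ is a component of $P$, $P_r$ is the essential disk, and $P_{j+1}$ is a component of a boundary compression of $P_j$. The Euler characteristic increases at each step, so $r \leq 1-\chi(P_0)$. By (i), all the boundary loops of these surfaces are essential. It remains to check that each loop of $\partial P_{j+1}$ is within distance $k$ of each loop of $\partial P_j$.

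The new loops come from the old ones by surgery along an arc $\beta \subset \Sigma$. Let $Y$ be the component containing $\beta$ of a regular neighborhood of $\partial P_j \cup \beta$. Unless $\beta$ joins opposite sides of a single loop, $Y$ is a pair of pants and the new loops can be isotoped off the old ones. This is always the case when $P$ is two-sided, since the boundary compressing disk then lies on one side of $P_j$. In the remaining case $Y$ is a once-punctured torus and $\partial Y$ misses both the old and the new loops, so the distance is at most two. (If $\Sigma$ is a torus, use in place of $\partial Y$ the result of closing up $\beta$ along the old loop. It meets the old and the new loop once each.)
\end{proof}

\begin{Coro}
\label{distcoro}
Assume $d(O) > 0$ and let $S \subset M$ be a non-empty, closed, incompressible surface that is not isotopic to $O$. Let $k=1$ if $S$ is two-sided or $[S]=[O]$, and $k=2$ otherwise. Then $d(O) \leq k(1-\chi(F))$ for some component $F$ of $S$.
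\end{Coro}

\begin{proof}
Position $S$ as in Lemma~\ref{positionlem} and let $P = S \cap H$. No loop of $S \cap O$ bounds a disk in $S$, so a loop of $P$ that bounds a disk in $S$ also bounds one in $P$. Thus $P$ is incompressible, and by Lemma~\ref{bundlelem} it meets every spine. If $[S]=[O]$ then every loop in $H$ crosses $P$ an even number of times, so $P$ is two-sided whenever $k=1$.

Take $P_0$ and $c$ from Lemma~\ref{countlem}, and let $F$ be the component of $S$ containing $P_0$. None of the pieces into which $\Sigma$ cuts $F$ is a disk, so $\chi(P_0) \geq \chi(F)$. Since $S \cap U$ is a union of fibers, $c$ lies in $\mO$, and $d(O) \leq d(c,\mH) \leq k(1-\chi(F))$.
\end{proof}

\section{Tubes}
\label{tubesect}

Let $X$ be a compact, orientable 3-manifold such that each component has boundary and no boundary component is a sphere. A \textit{tunnel system} for $X$ is a finite set $\tau$ of disjoint, properly embedded arcs whose exterior is a union of handlebodies. It defines a Heegaard splitting of each component of $X$, with a regular neighborhood of $\partial X \cup \tau$ on one side. Two tunnel systems are \textit{equivalent} if they are related by proper isotopies and by sliding arcs over each other. This holds exactly when they define isotopic Heegaard splittings (see \cite[Lemma~3.2]{lackenby} and the discussion after it). In these terms, the two classical results that we need read as follows:

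\begin{itemize}
\item[(CG)] \textit{If an essential loop $c \subset \partial X$ bounds a disk in $X$ then every tunnel system is equivalent to one that misses some disk bounded by $c$.} This is Casson and Gordon's version of Haken's Lemma \cite[Lemma~1.1]{cg}.
\item[(W)] \textit{Every tunnel system for a handlebody is equivalent to a set of small unknotted arcs in disjoint balls.} That is, Heegaard splittings of handlebodies are standard. This is a consequence of Waldhausen's Theorem~\cite{wald}; see~\cite{st:crossi}.
\end{itemize}

Given a closed surface $S \subset M$, write $M|S$ for $M$ cut open along $S$. Let $\tau$ be a finite set of disjoint arcs in $M$ that meet $S$ exactly in their endpoints. We regard $\tau$ also as a set of arcs in $M|S$, and we write $S_\tau$ for the result of attaching thin tubes to $S$ along $\tau$. Note that $[S_\tau] = [S]$.

\begin{Lem}
\label{tubelem}
Assume $S$ has no sphere components. Then $M|S_\tau$ is a union of handlebodies if and only if $\tau$ is a tunnel system for $M|S$. Equivalent tunnel systems give isotopic surfaces $S_\tau$.
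\end{Lem}

\begin{proof}
The manifold $M|S_\tau$ is obtained from the exterior of $\tau$ in $M|S$ by attaching one-handles, namely the insides of the tubes. Attaching one-handles and cutting along disks both preserve the property of being a union of handlebodies. This proves the first claim.

During an isotopy of $\tau$ in $M|S$, the endpoints move in the surface $S$. By general position we may assume that no two of them collide, even from opposite sides, so we get an isotopy of $S_\tau$. Likewise, a slide of one arc over another is realized by dragging the foot of the first tube along the second tube.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{mainlem}]
We consider pairs $(S,\tau)$ such that $S$ has no sphere components and $S_\tau$ is isotopic to $T$, starting with $(T,\emptyset)$. By Lemma~\ref{tubelem}, $\tau$ is always a tunnel system for $M|S$.

Suppose $S$ has a compressing disk. By (CG) and Lemma~\ref{tubelem}, we can change $\tau$, keeping the isotopy class of $S_\tau$, so that in $M|S$ it misses a compressing disk $D$ with the same boundary. After a small isotopy, the endpoints of $\tau$ on the other side of $S$ also miss $\partial D$. Compress $S$ along $D$, in a neighborhood of $D$ that misses $\tau$, to get a surface $S'$. Attaching a tube along the short arc $\delta$ dual to $D$ undoes this compression, so $S'_{\tau \cup \delta}$ is isotopic to $T$.

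The surface $S'$ may have a sphere component. This is not all of $S'$, since $M$ is irreducible and $[S'] = [T] \neq 0$. Because $T$ is connected, some arc of $\tau \cup \delta$ joins the sphere to another component. Attach that tube permanently and delete the arc. This removes the sphere without changing the homeomorphism types of the other components.

In the new pair, one component of $S$ has been replaced with at most two components, each of larger Euler characteristic. So the process ends, and the final surface is incompressible with $\chi(F) \geq \chi(T)$ for each component $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Since $T$ is not a sphere, $1-\chi(T) \geq 0$. We may therefore assume $d(O) > 0$, so that $M$ is irreducible by Lemma~\ref{positionlem}. If $T$ is two-sided, apply Corollary~\ref{distcoro} to $T$.

Otherwise, write $T = S_\tau$ as in Lemma~\ref{mainlem}. If $S$ is isotopic to $O$ then $M|S$ is a handlebody, so by (W) and Lemma~\ref{tubelem}, $T$ is a stabilization of $O$. We assumed that it is not, so Corollary~\ref{distcoro} applies to $S$. Since $[S]=[T]$ and $\chi(F) \geq \chi(T)$ for each component $F$ of $S$, both bounds follow.
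\end{proof}

\section{Non-orientable saddles}
\label{saddlesect}

In this section $\chi(O) = -1$, so $\Sigma$ has genus two. Let $\iota$ be the covering involution of $\Sigma$. We give $\Sigma$ a hyperbolic metric lifted from $O$, and use geodesic representatives when counting intersections.

Suppose loops $x,y \subset \Sigma$ cross in a single point. We call the two loops $c$, $c'$ obtained by resolving the crossing \textit{neighbors}. Their algebraic intersection number is $\pm 2$ and they lie in a once-punctured torus, so they are non-separating and $d(c,c')=2$. Every non-separating loop has a neighbor. The loops $c \times \{0\}$ and $c' \times \{1\}$ cobound a surface in $\Sigma \times [0,1]$ whose only critical point is a saddle, with singular level $x \cup y$. This \textit{saddle surface} is a twice-punctured projective plane, so it covers distance two with Euler characteristic $-1$.

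For a non-separating loop $c$, let $\pi_c$ be the subsurface projection to the arc and curve graph of $\Sigma$ cut along $c$. It is defined on every essential loop other than $c$, and we omit $c$ when projecting a set of loops. We use two standard facts~\cite{mm1,mm2}. First, a path in the curve complex that avoids $c$ projects to a path that is no longer. Second, homeomorphisms supported away from $c$ act on the arc and curve graph with unbounded orbits, so they can move any bounded set arbitrarily far from any other.

Let $E$ be a non-separating disk in a genus two handlebody $H$, and let $V$ be the solid torus obtained by cutting along $E$. Let $B \subset V$ be a properly embedded M\"obius band, disjoint from $E$, whose boundary runs twice around $V$. The following is an elementary case of the bounded projection results in~\cite{rs} and~\cite{J2}.

\begin{Lem}
\label{boundedlem}
If $c$ is non-separating and $\iota c \neq c$ then $\pi_c(\mO)$ is bounded. If $c = \partial B \subset \partial H$ then $\pi_c(\mH)$ is bounded.
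\end{Lem}

\begin{proof}
Let $a \in \mO$ be different from $c$. The set $A = a \cup \iota a$ is an invariant union of disjoint loops, so it crosses $c$ and $\iota c$ the same number of times. If this number is zero then $a$ does not cross $\iota c$. Otherwise, one of the arcs into which $c$ cuts $A$ crosses $\iota c$ at most once. In both cases $\pi_c(a)$ is a uniformly bounded distance from $\pi_c(\iota c)$.

Now let $c = \partial B$ and let $D$ be an essential disk in $H$. It suffices to find a component of $\partial D \setminus c$ that misses $\partial E$. We may assume that $D \cap E$ is a non-empty set of arcs. Let $E_+, E_- \subset \partial V$ be the two copies of $E$. An outermost disk of $D$ meets $\partial H$ in an arc $\beta$ with both ends on $\partial E_+$, say. Closing up $\beta$ across $E_+$ gives a loop that bounds a disk in $V$.

Suppose this loop is trivial in $\partial V$. By minimal position, $\beta$ then encloses $E_-$, so every arc of $\partial D$ that leaves $E_-$ must end on $E_+$. Counting $\beta$ as well, there are more endpoints on $E_+$ than on $E_-$, which is impossible. So the loop is a meridian of $V$. Thus $\beta$ crosses $c$ at least twice, and contains the required component.
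\end{proof}

\begin{proof}[Proof of Theorem~\ref{examplethm}]
Choose a one-sided loop in $O$ with non-orientable complement. The fibers over it form a M\"obius band $B_0 \subset U$ whose boundary $c_0 \in \mO$ is non-separating. Let $c_1$ be a neighbor of $c_0$. The involution $\iota$ is free, so it preserves the orientation of any invariant loop, and it reverses the orientation of $\Sigma$. Hence two invariant loops have algebraic intersection zero, and so $\iota c_1 \neq c_1$.

Given $c_i$ with $\iota c_i \neq c_i$ and $1 \leq i < n$, Lemma~\ref{boundedlem} lets us choose a neighbor $c_{i+1}$ of $c_i$ whose projection under $\pi_{c_i}$ is more than $2n$ from $\pi_{c_i}(\mO)$. A shortest path from $\mO$ to $c_{i+1}$ has length at most $2i+2 \leq 2n$, so it passes through $c_i$. Thus
$$d(\mO,c_{i+1}) = d(\mO,c_i) + 2.$$
In particular $c_{i+1} \notin \mO$, so $\iota c_{i+1} \neq c_{i+1}$ and we can continue. We end with $d(\mO,c_n) \geq 2n-2$.

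Let $Z = U \cup (\Sigma \times [0,n])$. Form $M$ by gluing $H$ to $\Sigma \times \{n\}$ so that $\partial B = c_n$. By Lemma~\ref{boundedlem}, we can choose the gluing so that $\pi_{c_n}(\mH)$ is more than $2n$ from $\pi_{c_n}(\mO)$. Every path from $\mO$ to $\mH$ is then longer than $2n$ or passes through $c_n$, so $d(O) \geq 2n-2$.

Let $S \subset M$ be the union of $B_0$, $B$ and the saddle surfaces from $c_{i-1}$ to $c_i$ in $\Sigma \times [i-1,i]$, for $1 \leq i \leq n$. This is a closed, connected, one-sided surface with $\chi(S) = -n$. A loop in $\Sigma \times \{0\}$ that crosses $c_0$ once meets $S$ once and misses $O$, so $[S] \neq [O]$.

It remains to turn $S$ into a Heegaard surface with a number of tubes that does not depend on $n$. Cutting $U$ along $B_0$ gives an interval bundle over a connected surface with boundary, which is a handlebody. Now follow the part of $Z|S$ below height $t$ as $t$ increases. Passing a saddle attaches a one-handle on the upper side of the saddle and leaves the topology unchanged on the lower side. So $Z|S$ is a handlebody.

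The manifold $H|B$ is connected, so it can be built from a collar of $\partial H$ cut along $\partial B$ by attaching one-handles and two-handles. Fix one such decomposition for all $n$, and let $\tau$ consist of the cocores of its $m$ two-handles. These are arcs with endpoints on $B$. The exterior of $\tau$ in $M|S$ is $Z|S$ with a collar and one-handles attached, so it is a handlebody. By Lemma~\ref{tubelem}, $T = S_\tau$ is a one-sided Heegaard surface. It has $[T] = [S] \neq [O]$ and $\chi(T) = -n-2m$, so we can take $C = 2m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{br} L. Bartolini and J. H. Rubinstein, \emph{One-sided Heegaard splittings of $\mathbb{R}P^3$}, Algebr. Geom. Topol. \textbf{6} (2006), 1319--1330.

\bibitem{bw} G. E. Bredon and J. W. Wood, \emph{Non-orientable surfaces in orientable 3-manifolds}, Invent. Math. \textbf{7} (1969), 83--110.

\bibitem{cg} A. J. Casson and C. McA. Gordon, \emph{Reducing Heegaard splittings}, Topology Appl. \textbf{27} (1987), 275--283.

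\bibitem{hartshorn} K. Hartshorn, \emph{Heegaard splittings of Haken manifolds have bounded distance}, Pacific J. Math. \textbf{204} (2002), 61--75.

\bibitem{hempel} J. Hempel, \emph{3-manifolds as viewed from the curve complex}, Topology \textbf{40} (2001), 631--657.

\bibitem{ijk} A. Ido, Y. Jang and T. Kobayashi, \emph{Heegaard splittings of distance exactly $n$}, Algebr. Geom. Topol. \textbf{14} (2014), 1395--1411.

\bibitem{J} J. Johnson, \emph{One-sided and two-sided Heegaard splittings}, arXiv:1112.0471.

\bibitem{J2} J. Johnson, \emph{Non-uniqueness of high distance Heegaard splittings}, arXiv:1308.4599.

\bibitem{lackenby} M. Lackenby, \emph{An algorithm to determine the Heegaard genus of simple 3-manifolds}, Algebr. Geom. Topol. \textbf{8} (2008), 911--934; arXiv:0709.0376.

\bibitem{mm1} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. \textbf{138} (1999), 103--149.

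\bibitem{mm2} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves II: Hierarchical structure}, Geom. Funct. Anal. \textbf{10} (2000), 902--974.

\bibitem{rs} K. Rafi and S. Schleimer, \emph{Covers and the curve complex}, Geom. Topol. \textbf{13} (2009), 2141--2162.

\bibitem{Ru} J. H. Rubinstein, \emph{One-sided Heegaard splittings of 3-manifolds}, Pacific J. Math. \textbf{76} (1978), 185--200.

\bibitem{survey} M. Scharlemann, \emph{Heegaard splittings of compact 3-manifolds}, Handbook of geometric topology, North-Holland, 2002; arXiv:math/0007144.

\bibitem{prox} M. Scharlemann, \emph{Proximity in the curve complex: boundary reduction and bicompressible surfaces}, Pacific J. Math. \textbf{228} (2006), 325--348.

\bibitem{st:crossi} M. Scharlemann and A. Thompson, \emph{Heegaard splittings of $(\mathrm{surface}) \times I$ are standard}, Math. Ann. \textbf{295} (1993), 549--564.

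\bibitem{st:dist} M. Scharlemann and M. Tomova, \emph{Alternate Heegaard genus bounds distance}, Geom. Topol. \textbf{10} (2006), 593--617.

\bibitem{wald} F. Waldhausen, \emph{Heegaard-Zerlegungen der 3-Sph\"are}, Topology \textbf{7} (1968), 195--203.

\end{thebibliography}

\end{document}
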